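\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usetikzlibrary{cd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sslash}{\mathord{/\mkern-6mu/}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

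\begin{document}

\title{A short proof of the abelian-nonabelian correspondence for $I$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Webb's formula expressing the small quasimap $I$-function of a GIT quotient $Z\sslash G$ through that of $Z\sslash T$. Here $Z$ is an affine l.c.i.\ variety and $G$ is a connected reductive group with maximal torus $T$. One lifting lemma for graded rings identifies the fixed loci for both groups, and Siebert's formula reduces the comparison of their virtual classes to the cohomology of line bundles on $\PP^1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let a connected complex reductive group $G$ act on an affine l.c.i.\ variety $Z$, and choose a maximal torus $T\subset G$ and a character $\theta$ of $G$. Rational curves are usually easier to count in the GIT quotient $Z\sslash_\theta T$ than in $Z\sslash_\theta G$, and the \textit{abelian-nonabelian correspondence} of \cite{BCK08,CKS08} predicts how to pass from the first count to the second. Webb \cite{Web23} established the correspondence for small quasimap $I$-functions. This paper gives a shorter proof of that theorem under the same hypotheses.

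\subsection{Statement of the main result}\label{sec:statement}
For both $H=G$ and $H=T$, suppose that every $\theta$-semistable point of $Z$ is stable, that the stable locus $Z^s(H)$ is nonempty and smooth, and that $H$ acts freely on it. Then $Z^s(H)$ is a principal $H$-bundle over the smooth quasi-projective variety $Z\sslash H$. The two quotients are linked by a $G/T$-bundle $g$ and an open embedding $j$:
\[
\begin{tikzcd}
Y:=Z^s(G)/T \arrow[r, hook, "j"] \arrow[d, "g"] & Z\sslash T\\
Z\sslash G &
\end{tikzcd}
\]
The small $I$-function of $Z\sslash H$ has one coefficient $I_\beta^{Z\sslash H}(z)$ for each $\beta\in\Hom(\Pic^H(Z),\ZZ)$; its definition is recalled in Section \ref{sec:I}. A character $\xi$ of $T$ gives a $T$-equivariant line bundle $\sL_\xi=Z\times\CC_\xi$, and for $\tilde\beta\in\Hom(\Pic^T(Z),\ZZ)$ we abbreviate $\tilde\beta(\sL_\xi)$ to $\tilde\beta(\xi)$. We write $\tilde\beta\to\beta$ if $\beta$ is the composite of $\tilde\beta$ with the restriction $\Pic^G(Z)\to\Pic^T(Z)$.

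\begin{theorem}[Webb]\label{thm:main}
For every $\beta\in\Hom(\Pic^G(Z),\ZZ)$,
\begin{equation}\label{eq:main}
g^*I^{Z\sslash G}_\beta(z)=j^*\left[\sum_{\tilde\beta\to\beta}\left(\prod_\rho\frac{\prod_{k=-\infty}^{\tilde\beta(\rho)}(c_1(\sL_\rho)+kz)}{\prod_{k=-\infty}^{0}(c_1(\sL_\rho)+kz)}\right)I^{Z\sslash T}_{\tilde\beta}(z)\right],
\end{equation}
where $\rho$ runs through the roots of $G$.
\end{theorem}

Section \ref{sec:interpret} recalls what it means to divide by the classes $c_1(\sL_\rho)$ here, and why \eqref{eq:main} determines $I^{Z\sslash G}_\beta$.

Bertram, Ciocan-Fontanine and Kim found this formula for Grassmannians \cite{BCK05} and for flag varieties \cite{BCK08}. The general case is \cite[Thm~1.1.1]{Web23}. The analysis of fixed loci in that paper also underlies later versions in $K$-theory \cite{Wen19} and for orbifolds \cite{Web21}.

\subsection{Comparison with the earlier proof}
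We keep the plan of \cite{BCK05,Web23}: describe the $\CC^*$-fixed quasimaps, compare their localization residues, and push forward along a flag bundle. Three changes shorten it.

First, we describe the fixed loci for $G$ directly, as quotients of attracting subschemes of $Z$, and the description for $T$ is a special case. This replaces most of \cite[Secs~4.2, 4.3, 5.1]{Web23}, where the abelian universal family is determined first and the nonabelian fixed locus is built from it by separate embedding, surjectivity and disjointness arguments. In particular we do not use Grothendieck's classification of bundles on $\PP^1$. Our description is a form of Halpern-Leistner's formula for the stack of maps from $[\Aff^1/\CC^*]$ to a quotient stack \cite[Thm~1.4.8]{HL}. We prove what we need in Section \ref{sec:fixed}, adapting the twisted action and infinitesimal lifting in Heinloth's proof of \cite[Lem~1.7]{Hei17}.

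Second, we compare virtual classes by Siebert's formula \cite{Sie04}, which sees an obstruction theory only through its class in $K$-theory. So we need neither the functorial obstruction theory on the moduli of sections nor the compatible triangles and virtual pullback of \cite[Secs~3.2, 3.3, 5.2]{Web23}.

Third, we index the contributions by cocharacters of $T$ instead of by classes $\tilde\beta$. The orbits and stabilizers of the Weyl group on $\Hom(\Pic^T(Z),\ZZ)$ then play no role.

No result of \cite{Web23} is used. Beyond the definition of the $I$-function and standard facts on Chow groups and reductive groups, the proof quotes two results: Siebert's formula, and torus localization on a flag variety $G/P$.

\subsection{Conventions and notation}\label{sec:notation}
The ground field is $\CC$, and Chow groups have rational coefficients. We prove Theorem \ref{thm:main} in Chow groups; the cycle class map then gives it in cohomology.

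Let $W=N_G(T)/T$, let $\chi(T)$ and $\Lambda$ be the lattices of characters and cocharacters of $T$, and let $\langle\xi,\lambda\rangle$ be their pairing. Fix a set of positive roots. Every cocharacter of $G$ is conjugate to exactly one element of the set $\Lambda^+\subset\Lambda$ of dominant cocharacters. In formulas we write $\xi$ for $c_1(\sL_\xi)$. For $\lambda\in\Lambda$ put
\[
\Delta=\prod_{\rho>0}\rho,\qquad\qquad \Delta_\lambda=\Delta\Big/\prod_{\langle\rho,\lambda\rangle<0}\rho .
\]
The denominator contains at most one root from each pair $\pm\rho$, so $\Delta_\lambda$ lies in the polynomial ring $\Sym\chi(T)_\QQ$.

A morphism from $\CC^*\times S$ to an affine scheme \textit{has a limit} if it extends to $\Aff^1\times S$. Such an extension is unique.

\subsection{Organization of the paper}
Section \ref{sec:intersection} collects the intersection theory that we need, and Section \ref{sec:qmap} recalls the $I$-function. Section \ref{sec:fixed} identifies the fixed loci, and Section \ref{sec:compute} deduces Theorem \ref{thm:main}.

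\section{Some intersection theory}\label{sec:intersection}

\subsection{Virtual classes and smooth pullback}
Let $F$ be a closed subscheme of a smooth quasi-projective variety $M$. Suppose that $F$ has a perfect obstruction theory of rank $d$, and let $\cT^{\vir}_F\in K^0(F)$ be the class of its dual. Siebert's formula \cite[Thm~4.6]{Sie04} (see also \cite[Sec~1]{Tho18}) states that
\begin{equation}\label{eq:siebert}
[F]^{\vir}=\big\{c(\cT_M|_F-\cT_F^{\vir})\cap s(F,M)\big\}_d ,
\end{equation}
where $\cT_M$ is the tangent bundle, $s(F,M)$ is the Segre class, and $\{\cdot\}_d$ is the part of dimension $d$. If the rank is not constant, the formula applies to each connected component.

\begin{lemma}\label{lem:siebert}
Let $p:M'\to M$ be a smooth morphism of smooth quasi-projective varieties, with relative tangent bundle $\cT_p$. Suppose that $F\subset M$ and its scheme-theoretic preimage $F'\subset M'$ have perfect obstruction theories with $\cT^{\vir}_{F'}=p^*\cT^{\vir}_F+\cT_p|_{F'}$ in $K^0(F')$. Then $[F']^{\vir}=p^*[F]^{\vir}$.
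\end{lemma}
\begin{proof}
The hypothesis gives $\cT_{M'}|_{F'}-\cT^{\vir}_{F'}=p^*(\cT_M|_F-\cT^{\vir}_F)$, and it shows that the two ranks differ by the relative dimension of $p$. Since $p$ is flat, $s(F',M')=p^*s(F,M)$ by \cite[Prop~4.2(b)]{Ful98}. Now apply \eqref{eq:siebert} to $F$ and to $F'$.
\end{proof}

\subsection{Flag bundles on $Z\sslash G$}\label{sec:flag}
For $\lambda\in\Lambda$, let $P_\lambda\subset G$ be the subgroup whose $S$-points are the $h\in G(S)$ for which $t\mapsto\lambda(t)h\lambda(t)^{-1}$ has a limit (see \cite[Sec~2.1]{CGP}). It is the parabolic subgroup containing $T$ whose roots are those with $\langle\rho,\lambda\rangle\ge0$. For $w\in N_G(T)$ we have $wP_\lambda w^{-1}=P_{w\lambda}$, and $wP_\lambda\mapsto w\lambda$ is a bijection from the $T$-fixed points of $G/P_\lambda$ to the orbit $W\lambda$. The map $g$ factors as
\[
Y\xrightarrow{\ p_\lambda\ }M_\lambda:=Z^s(G)/P_\lambda\xrightarrow{\ f_\lambda\ }Z\sslash G.
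\]
Here $f_\lambda$ is smooth and projective with fiber $G/P_\lambda$, and $p_\lambda$ is smooth with
\begin{equation}\label{eq:reltangent}
\cT_{p_\lambda}=\bigoplus_{\langle\rho,\lambda\rangle\ge0}\sL_\rho .
\end{equation}
The group $N_G(T)$ acts on $Y$. The next lemma is Brion's pushforward formula \cite[Prop~2.1]{Bri96}, stated for arbitrary classes and without denominators.

\begin{lemma}\label{lem:gysin}
For each $\mu\in W\lambda$ choose $w_\mu\in N_G(T)$ with $w_\mu\lambda=\mu$. Then for all $a\in A_*(M_\lambda)$,
\[
\Delta\cdot g^*f_{\lambda*}a=\sum_{\mu\in W\lambda}\Delta_\mu\cdot(p_\lambda\circ w_\mu^{-1})^*a .
\]
\end{lemma}
\begin{proof}
The tangent weights of $G/P_\lambda$ at $w_\mu P_\lambda$ are the roots with $\langle\rho,\mu\rangle<0$, and their product is $\Delta/\Delta_\mu$. So the localization formula \cite[Thm~2]{EG98} reads $1=\sum_\mu(\Delta_\mu/\Delta)[w_\mu P_\lambda]$. The Schubert classes form a basis of $A^*_T(G/P_\lambda)$ over $\Sym\chi(T)_\QQ$, so this module has no torsion, and
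\begin{equation}\label{eq:localization}
\Delta=\sum_{\mu\in W\lambda}\Delta_\mu\cdot[w_\mu P_\lambda]\qquad\text{in }A^*_T(G/P_\lambda).
\end{equation}
Let $K=(Z^s(G)\times G/P_\lambda)/T$. The maps $r_1(x,hP_\lambda)=Tx$ and $r_2(x,hP_\lambda)=P_\lambda h^{-1}x$ identify $K$ with $Y\times_{Z\sslash G}M_\lambda$, so $r_{1*}r_2^*=g^*f_{\lambda*}$. The fixed point $w_\mu P_\lambda$ defines a section $s_\mu$ of $r_1$, and $r_2\circ s_\mu=p_\lambda\circ w_\mu^{-1}$. Pulling \eqref{eq:localization} back to $K$ gives $\Delta=\sum_\mu\Delta_\mu\cdot s_{\mu*}[Y]$. Multiply by $r_2^*a$ and apply $r_{1*}$.
\end{proof}

\section{The quasimap $I$-function}\label{sec:qmap}
We recall the definitions from \cite[Secs~7.2, 7.3]{CKM14}. Sections \ref{sec:quasimaps}--\ref{sec:I} apply equally with $T$ in place of $G$.

\subsection{Quasimaps}\label{sec:quasimaps}
A \textit{quasimap} over a scheme $S$ is a morphism $\gamma:\PP^1\times S\to[Z/G]$ such that in each geometric fiber only finitely many points, the \textit{base points}, map outside $Z\sslash G$. It consists of a principal $G$-bundle $\sP$ on $\PP^1\times S$ and an equivariant map $\sigma:\sP\to Z$. Its \textit{class} is the homomorphism $\sL\mapsto\deg\gamma^*\sL$ on $\Pic^G(Z)$. Quasimaps of class $\beta$ form a separated Deligne-Mumford stack $QG_\beta$ of finite type \cite[Thm~7.2.2]{CKM14}. Since $G$ acts freely on $Z^s(G)$, an automorphism of a quasimap over a field is trivial away from the base points, and hence trivial. Thus $QG_\beta$ is an algebraic space, and \textit{isomorphisms between quasimaps are unique}.

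Let $u$ be the standard coordinate on $\PP^1$, and put $U=\PP^1\setminus\{\infty\}$ and $V=\PP^1\setminus\{0\}$. A quasimap whose bundle is trivialized over $U\times S$ and $V\times S$ is a triple of morphisms
\[
\sigma_U:U\times S\to Z,\qquad\sigma_V:V\times S\to Z,\qquad\tau:\CC^*\times S\to G
\]
with $\sigma_U=\tau\sigma_V$ on $\CC^*\times S$. An isomorphism to a second triple is a pair of morphisms $h_U:U\times S\to G$ and $h_V:V\times S\to G$ with
\begin{equation}\label{eq:iso}
\sigma'_U=h_U\sigma_U,\qquad\sigma'_V=h_V\sigma_V,\qquad\tau'h_V=h_U\tau .
\end{equation}

\subsection{Perfect obstruction theory}
Let $\CC^*$ act on $\PP^1$ by scaling $u$, and hence on $QG_\beta$. Let $\bt$ be the representation of $\CC^*$ on the tangent line at $0$, and put $z=c_1(\bt)$. Thus the function $u^{-k}$ spans a copy of $\bt^k$.

Let $\pi:\PP^1\times QG_\beta\to QG_\beta$ be the projection and $n:\PP^1\times QG_\beta\to[Z/G]$ the universal map. As $Z$ is l.c.i., the tangent complex $\TT_{[Z/G]}$ is perfect. The space $QG_\beta$ has a $\CC^*$-equivariant perfect obstruction theory whose dual has the class
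\[
\TT_G^{\vir}:=[R\pi_*n^*\TT_{[Z/G]}]
\]
in equivariant $K$-theory. In \cite[Sec~7.2]{CKM14} this theory is obtained as a mapping cone, while \cite{Web23} makes a canonical choice. We use only the class $\TT^{\vir}_G$, so either will do.

\subsection{$I$-function}\label{sec:I}
We give the $\CC^*$-fixed locus of $QG_\beta$ its usual scheme structure: its $S$-points are the quasimaps $\gamma$ for which the families $\gamma(tu)$ and $\gamma(u)$ over $\CC^*\times S$ are isomorphic. By uniqueness, this isomorphism satisfies the cocycle condition. It is therefore an action $(t,p)\mapsto t*p$ of $\CC^*$ on $\sP$ that covers the action on $\PP^1$, commutes with $G$, and leaves $\sigma$ invariant. The only possible base points of a fixed quasimap are $0$ and $\infty$.

Let $F_\beta(Z\sslash G)$ be the open part of the fixed locus where $\infty$ is not a base point. An $S$-point of it restricts to an invariant morphism $V\times S\to Z\sslash G$. This morphism is independent of $u$ on $\CC^*\times S$, and hence on $V\times S$ because $Z\sslash G$ is separated. Its value defines a proper morphism $ev_\bullet:F_\beta(Z\sslash G)\to Z\sslash G$.

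On an open and closed subspace $F\subset F_\beta(Z\sslash G)$, write $\TT_G^{\vir}|_F=\cT^{\vir}_F+N_F^{\vir}$ for the decomposition into the parts of zero and nonzero weight. The weight-zero part of the obstruction theory is a perfect obstruction theory on $F$ (\cite[Prop~1]{GP99}, \cite[Sec~3]{CKL17}), and its dual has class $\cT^{\vir}_F$. The \textit{residue} of $F$ is
\[
\Res(F)=\frac{[F]^{\vir}}{e_{\CC^*}(N_F^{\vir})}\in A_*(F)[z,z^{-1}].
\]

\begin{definition}
The small $I$-function of $Z\sslash G$ is the series $\sum_\beta q^\beta I^{Z\sslash G}_\beta(z)$ with coefficients
\[
I^{Z\sslash G}_\beta(z)=(ev_\bullet)_*\Res\big(F_\beta(Z\sslash G)\big).
\]
\end{definition}

This agrees with the definition in \cite{Web23}. Indeed, a fixed quasimap without base points is constant, so for $\beta\neq0$ every point of $F_\beta(Z\sslash G)$ has $0$ as its one base point. Quasimaps of class $0$ are constant \cite[Lem~3.2.1]{CKM14}, so $I_0^{Z\sslash G}=1$.

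\subsection{Interpreting the main theorem}\label{sec:interpret}
A class $\tilde\beta$ determines a cocharacter $\lambda_{\tilde\beta}$ by the rule $\langle\xi,\lambda_{\tilde\beta}\rangle=\tilde\beta(\xi)$. For $\lambda\in\Lambda$ put
\begin{equation}\label{eq:E}
E_\lambda=\frac{\prod_{\langle\rho,\lambda\rangle>0}\ \prod_{k=1}^{\langle\rho,\lambda\rangle}(\rho+kz)}{\prod_{\langle\rho,\lambda\rangle<0}\ \prod_{k=\langle\rho,\lambda\rangle+1}^{-1}(\rho+kz)} .
\end{equation}
Each factor is invertible on $A_*(Y)[z,z^{-1}]$, since $\rho$ is nilpotent and $k\ne0$. The product over roots in \eqref{eq:main} is $\Delta_\lambda E_\lambda/\Delta$ with $\lambda=\lambda_{\tilde\beta}$. Clearing the denominator $\Delta$ turns \eqref{eq:main} into
\begin{equation}\label{eq:cleared}
\Delta\cdot g^*I_\beta^{Z\sslash G}=\sum_{\tilde\beta\to\beta}\Delta_{\lambda_{\tilde\beta}}E_{\lambda_{\tilde\beta}}\cdot j^*I^{Z\sslash T}_{\tilde\beta}.
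\end{equation}
As in \cite[Sec~3.5]{Web23}, the quotient of a class by $\Delta$ means a $W$-invariant class whose product with $\Delta$ is the given one. The following standard fact (compare \cite{ES89}) says that such a quotient is unique on $Y$.

\begin{lemma}\label{lem:injective}
Every $W$-invariant class on $Y$ has the form $g^*a$, and the map $a\mapsto\Delta\cdot g^*a$ is injective. This holds both in Chow groups and in rational cohomology.
\end{lemma}
\begin{proof}
The first assertion is \cite[Prop~1, Thm~10]{Bri98}. For the second, choose $\lambda$ with $\langle\rho,\lambda\rangle<0$ for all $\rho>0$. Then $P_\lambda$ is a Borel subgroup, $p_\lambda$ is a tower of affine bundles, and $p_\lambda^*$ is an isomorphism. The top Chern class $e$ of $\cT_{f_\lambda}$ satisfies $p_\lambda^*e=\Delta$ and $f_{\lambda*}e=|W|$. So $\Delta\cdot g^*a=0$ implies $e\cdot f_\lambda^*a=0$, and then $|W|a=0$.
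\end{proof}

Hence \eqref{eq:cleared} is equivalent to \eqref{eq:main}, and it determines $I_\beta^{Z\sslash G}$. It makes no difference whether one divides before or after applying $j^*$, since $j^*$ is $W$-equivariant. The rest of the paper proves \eqref{eq:cleared}, including the fact that its right side has finitely many nonzero terms.

\section{Identify the fixed loci}\label{sec:fixed}
For $\lambda\in\Lambda$, let $Z_\lambda\subset Z$ be the closed subscheme whose $S$-points are the $x\in Z(S)$ for which $t\mapsto\lambda(t)x$ has a limit. Its ideal is generated by the functions $f$ satisfying $f(\lambda(t)x)=t^kf(x)$ for some $k<0$. It is preserved by $P_\lambda$, because $\lambda(t)hx=(\lambda(t)h\lambda(t)^{-1})\lambda(t)x$. So we have closed subschemes
\[
F^G_\lambda:=\big(Z_\lambda\cap Z^s(G)\big)/P_\lambda\subset M_\lambda,\qquad\qquad F^T_\lambda:=\big(Z_\lambda\cap Z^s(T)\big)/T\subset Z\sslash T .
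\]
An element $w\in N_G(T)$ induces an isomorphism $M_\lambda\to M_{w\lambda}$ carrying $F^G_\lambda$ onto $F^G_{w\lambda}$.

To an $S$-point $x$ of $Z_\lambda\cap Z^s(G)$ we attach the quasimap $\gamma_{\lambda,x}$ given by
\begin{equation}\label{eq:model}
\sigma_U(u)=\lambda(u)x,\qquad\sigma_V=x,\qquad\tau(u)=\lambda(u).
\end{equation}
It has no base point in $V$, and it is fixed: the pair $(h_U,h_V)=(\lambda(t),1)$ is an isomorphism from $\gamma_{\lambda,x}(u)$ to $\gamma_{\lambda,x}(tu)$. So it is an $S$-point of $F(Z\sslash G):=\bigsqcup_\beta F_\beta(Z\sslash G)$. In this section we show that these quasimaps account for all of $F(Z\sslash G)$.

\begin{proposition}\label{prop:fixed}
The rule $x\mapsto\gamma_{\lambda,x}$ descends to a morphism $\iota_\lambda:F^G_\lambda\to F(Z\sslash G)$. We have $ev_\bullet\circ\iota_\lambda=f_\lambda$, and $\iota_{w\lambda}\circ w=\iota_\lambda$ for $w\in N_G(T)$. These morphisms and their analogues for $T$ give isomorphisms
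\[
\bigsqcup_{\lambda\in\Lambda^+}F^G_\lambda\xrightarrow{\ \sim\ }F(Z\sslash G),\qquad\qquad\bigsqcup_{\lambda\in\Lambda}F^T_\lambda\xrightarrow{\ \sim\ }F(Z\sslash T).
\]
\end{proposition}

\subsection{A normal form for fixed quasimaps}

\begin{lemma}\label{lem:unique}
The quasimaps $\gamma_{\lambda,x}$ and $\gamma_{\mu,y}$ over $S$ are isomorphic if and only if $y=hx$ for some $h\in G(S)$ such that $u\mapsto\mu(u)h\lambda(u)^{-1}$ has a limit. If this holds and $S$ has a $\CC$-point, then $\lambda$ and $\mu$ are conjugate in $G$.
\end{lemma}
\begin{proof}
As $G$ acts freely on $Z^s(G)$, the second equation of \eqref{eq:iso} says that $h_V$ comes from an element $h\in G(S)$ with $y=hx$. The third then says that $h_U$ extends $\mu(u)h\lambda(u)^{-1}$. The first follows from these for $u\neq0$, and hence everywhere. Finally, $h_U(tu)=\mu(t)h_U(u)\lambda(t)^{-1}$, and setting $u=0$ shows that $h_U(0)$ conjugates $\lambda$ to $\mu$.
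\end{proof}

\begin{lemma}\label{lem:lift}
Let $C$ be a $\ZZ$-graded commutative ring, let $A$ and $B$ be graded $C$-algebras with $A$ smooth over $C$, and let $J\subset B$ be a homogeneous ideal with $J^2=0$. Every graded $C$-algebra map $A\to B/J$ lifts to a graded $C$-algebra map $A\to B$.
\end{lemma}
\begin{proof}
By smoothness there is a $C$-algebra lift $\phi'$, possibly not graded. For homogeneous $a$, let $\phi(a)$ be the component of $\phi'(a)$ of degree $\deg a$, and put $\epsilon(a)=\phi'(a)-\phi(a)\in J$. Extended additively, $\phi$ is a graded lift that agrees with $\phi'$ on $C$. For homogeneous $a$ and $b$ we have
\[
\phi'(ab)=\phi(a)\phi(b)+\phi(a)\epsilon(b)+\epsilon(a)\phi(b).
\]
The last two terms have no component of degree $\deg a+\deg b$, so $\phi(ab)=\phi(a)\phi(b)$.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $S=\Spec R$, where $R$ is a finite-dimensional local $\CC$-algebra. Every $S$-point $(\sP,\sigma)$ of $F(Z\sslash G)$ is isomorphic to some $\gamma_{\lambda,x}$ with $\lambda\in\Lambda^+$.
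\end{lemma}
\begin{proof}
Choose a $\CC$-point $p_0$ of $\sP$ over $0\in\PP^1$. The action $*$ of Section \ref{sec:I} preserves the fiber through $p_0$ and commutes with $G$, so the equation $t*p_0=\lambda(t)^{-1}p_0$ defines a cocharacter $\lambda$ of $G$. Replacing $p_0$ by $hp_0$ conjugates $\lambda$ by $h$, so we may assume that $\lambda\in\Lambda^+$. The point $p_0$ is fixed by the twisted action
\[
t\diamond p:=\lambda(t)(t*p).
\]

Write $\sP|_{U\times S}=\Spec A$, so that $A$ is a smooth $R[u]$-algebra. The twisted action grades $A$, with $R$ in degree $0$ and $u$ in degree $1$. Let $\fm\subset R[u]$ be the ideal generated by $u$ and the maximal ideal of $R$. The fixed point $p_0$ is a graded $R[u]$-algebra map $A\to R[u]/\fm$. By Lemma \ref{lem:lift} it lifts successively to compatible graded maps $A\to R[u]/\fm^i$ for all $i$. The maximal ideal of $R$ is nilpotent, so in any given degree $\fm^i$ vanishes for large $i$. These maps therefore assemble to a graded $R[u]$-algebra map $A\to R[u]$. In other words, $\sP$ has a section $s$ over $U\times S$ with $s(tu)=t\diamond s(u)$.

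Trivialize $\sP$ over $U\times S$ by $s$, so that $\sigma_U=\sigma\circ s$. Since $\sigma$ is $G$-equivariant and $*$-invariant, $\sigma_U(tu)=\lambda(t)\sigma_U(u)$. Thus $\sigma_U(u)=\lambda(u)x$ with $x=\sigma_U(1)$. In particular $x$ lies in $Z_\lambda$, and it lies in $Z^s(G)$ because $1$ is not a base point.

On $V\times S$ the quasimap is a morphism to $Z\sslash G$ that is independent of $u$, so its value is the image of $x$. Hence $\sP$ has a trivialization over $V\times S$ with $\sigma_V=x$. Now $\tau(u)x=\lambda(u)x$, and freeness gives $\tau=\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fixed}}
Lemma \ref{lem:unique} with $\mu=\lambda$ says that $\gamma_{\lambda,x}\simeq\gamma_{\lambda,y}$ exactly when $y\in P_\lambda(S)x$. So $\iota_\lambda$ is defined. The same lemma with $\mu=w\lambda$ and $h=w$ gives $\iota_{w\lambda}\circ w=\iota_\lambda$, and $ev_\bullet\circ\iota_\lambda=f_\lambda$ because $\sigma_V=x$.

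Let $R$ be a finite-dimensional local $\CC$-algebra. Principal $P_\lambda$-bundles on $\Spec R$ are trivial, so $F^G_\lambda(R)$ is the set of $P_\lambda(R)$-orbits in $(Z_\lambda\cap Z^s(G))(R)$. Hence $\bigsqcup_{\lambda\in\Lambda^+}\iota_\lambda$ is injective on $R$-points by Lemma \ref{lem:unique}, and surjective on them by Lemma \ref{lem:exist}. Its source and target are algebraic spaces locally of finite type over $\CC$, so it is \'etale by the infinitesimal criterion. An \'etale morphism of such spaces that is bijective on $\CC$-points is an isomorphism.

The assertion for $T$ is the case $G=T$, in which $P_\lambda=T$ and $\Lambda^+=\Lambda$. \qed

\section{Compute the $I$-function}\label{sec:compute}
By Proposition \ref{prop:fixed}, for every $\lambda\in\Lambda$ we may regard $F^G_\lambda$ and $F^T_\lambda$ as open and closed subschemes of $F(Z\sslash G)$ and $F(Z\sslash T)$. On $F^T_\lambda$ the map $ev_\bullet$ is the inclusion in $Z\sslash T$. Write $n_G$ and $n_T$ for the two universal maps.

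\subsection{Relate the residues}
Let $\xi\in\chi(T)$ and $d=\langle\xi,\lambda\rangle$. By \eqref{eq:model}, the line bundle $n_T^*\sL_\xi$ on $\PP^1\times F^T_\lambda$ is glued from the pullbacks of $\sL_\xi$ to $V\times F^T_\lambda$ and $U\times F^T_\lambda$ by the function $\xi(\lambda(u))=u^d$. Thus
\begin{equation}\label{eq:linebundle}
n_T^*\sL_\xi\simeq\OO_{\PP^1}(d\cdot[0])\boxtimes\sL_\xi .
\end{equation}
This isomorphism is $\CC^*$-equivariant over $V$, where $n_T$ factors through the projection to $F^T_\lambda$, and so it is equivariant everywhere. Taking degrees shows that every class $\tilde\beta$ occurring in $F^T_\lambda$ has $\lambda_{\tilde\beta}=\lambda$.

Fix $\beta$. Let $F^G_{\lambda,\beta}\subset F^G_\lambda$ be the locus of quasimaps of class $\beta$, and let $F^T_{\lambda,\beta}\subset F^T_\lambda$ be the locus of quasimaps whose class $\tilde\beta$ satisfies $\tilde\beta\to\beta$. Both are unions of connected components. Let $a_\lambda$ be the pushforward of $\Res(F^G_{\lambda,\beta})$ to $M_\lambda$, and let $b_\lambda$ be the pushforward of $\Res(F^T_{\lambda,\beta})$ to $Z\sslash T$. Proposition \ref{prop:fixed} gives
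\begin{equation}\label{eq:sums}
I_\beta^{Z\sslash G}=\sum_{\lambda\in\Lambda^+}f_{\lambda*}a_\lambda,\qquad\qquad b_\lambda=\sum_{\tilde\beta\to\beta,\ \lambda_{\tilde\beta}=\lambda}I_{\tilde\beta}^{Z\sslash T}.
\end{equation}
Both sums are finite, since $F_\beta(Z\sslash G)$ and $F^T_\lambda$ are of finite type. Because $\iota_{w\lambda}\circ w=\iota_\lambda$, the isomorphism $w:M_\lambda\to M_{w\lambda}$ carries $a_\lambda$ to $a_{w\lambda}$. Therefore
\begin{equation}\label{eq:weyl}
(p_\lambda\circ w^{-1})^*a_\lambda=p_{w\lambda}^*a_{w\lambda}.
\end{equation}

\begin{lemma}\label{lem:compare}
For every $\lambda\in\Lambda$ we have $p_\lambda^{-1}(F^G_{\lambda,\beta})=F^T_{\lambda,\beta}\cap Y$ as schemes, and $p_\lambda^*a_\lambda=E_\lambda\cdot j^*b_\lambda$.
\end{lemma}
\begin{proof}
Write $p=p_\lambda$, $F=F^G_{\lambda,\beta}$ and $F'=F^T_{\lambda,\beta}\cap Y$. By definition, $p^{-1}(F^G_\lambda)$ and $F^T_\lambda\cap Y$ both equal $(Z_\lambda\cap Z^s(G))/T$. Let $\psi:[Z/T]\to[Z/G]$ be the natural map. The formulas \eqref{eq:model} are the same for $T$ and for $G$, so over this scheme there is an isomorphism of quasimaps
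\[
\psi\circ n_T\simeq n_G\circ(\mathrm{id}\times p).
\]
It is unique, and hence $\CC^*$-equivariant. Comparing classes gives $F'=p^{-1}(F)$.

The map $\psi$ is a $G/T$-bundle with relative tangent bundle $\bigoplus_\rho\sL_\rho$. Its tangent triangle, base change for $R\pi_*$, and \eqref{eq:linebundle} give
\[
\TT_T^{\vir}|_{F'}-p^*(\TT_G^{\vir}|_F)=\sum_\rho\sL_\rho\otimes R\Gamma\big(\PP^1,\OO(\langle\rho,\lambda\rangle\cdot[0])\big)
\]
in the $\CC^*$-equivariant $K$-theory of $F'$. For $d\ge0$, the sheaf $\OO(d\cdot[0])$ has only $H^0$, with basis $u^{-k}$ for $0\le k\le d$. For $d<0$ it has only $H^1$, with \v{C}ech basis $u^{-k}$ for $d<k<0$. So the right side equals
\[
\sum_{\langle\rho,\lambda\rangle\ge0}\sL_\rho\ +\ \Bigg(\sum_{\langle\rho,\lambda\rangle>0}\ \sum_{k=1}^{\langle\rho,\lambda\rangle}\sL_\rho\,\bt^k\ -\sum_{\langle\rho,\lambda\rangle<0}\ \sum_{k=\langle\rho,\lambda\rangle+1}^{-1}\sL_\rho\,\bt^k\Bigg).
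\]
The part of weight zero is $\cT_p$, by \eqref{eq:reltangent}. Hence $[F']^{\vir}=p^*[F]^{\vir}$ by Lemma \ref{lem:siebert}. The part in parentheses has Euler class $E_\lambda$, by \eqref{eq:E}. Hence $e_{\CC^*}(N^{\vir}_{F'})=E_\lambda\cdot p^*e_{\CC^*}(N_F^{\vir})$. Together these give
\[
p^*\Res(F)=E_\lambda\cdot\Res(F').
\]
Push this equality forward to $Y$. The flat pullbacks $p^*$ and $j^*$ commute with pushforward along closed embeddings \cite[Prop~1.7]{Ful98}, so we obtain $p^*a_\lambda=E_\lambda\cdot j^*b_\lambda$.
\end{proof}

\subsection{Proof of the main theorem}
Using in turn the first equality of \eqref{eq:sums}, Lemma \ref{lem:gysin} with \eqref{eq:weyl}, and Lemma \ref{lem:compare}, we find
\[
\Delta\cdot g^*I_\beta^{Z\sslash G}
=\sum_{\lambda\in\Lambda^+}\Delta\cdot g^*f_{\lambda*}a_\lambda
=\sum_{\lambda\in\Lambda^+}\ \sum_{\mu\in W\lambda}\Delta_\mu\cdot p_\mu^*a_\mu
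=\sum_{\mu\in\Lambda}\Delta_\mu E_\mu\cdot j^*b_\mu .
\]
By the second equality of \eqref{eq:sums}, the last expression is the right side of \eqref{eq:cleared}. For all but finitely many $\mu$ the scheme $F^G_{\mu,\beta}$ is empty, and then so is $F^T_{\mu,\beta}\cap Y$ by Lemma \ref{lem:compare}. So only finitely many terms of \eqref{eq:cleared} are nonzero. This proves \eqref{eq:cleared}, and with it Theorem \ref{thm:main}. \qed

\end{document}
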